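\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem*{TheoB}{Theorem}

\title{On Roth's theorem for radicals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every prime characteristic, $n$th roots of rational functions over a finite field that have degree $n>2$ and satisfy Roth's inequality with $\varepsilon=0$. For even $n$ they are explicit Laurent series whose partial quotients are all linear. For almost all odd $n$ the $n$th root of $t$ itself has this property at a suitable place of degree two. The odd case rests on a specialization theorem for parabolic bundles on the line with four marked points: a parameter whose degree has a large prime factor behaves like a transcendental one, for all weights at once.
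\end{abstract}

\maketitle

\section*{Introduction}

Let $K=\FF_q(t)$ have characteristic $p$. For a place $v$ of $K$ put $|x|_v=q^{-\deg v\cdot\ord_v x}$. For $f\in K$ put $H(f)=q^{\deg f}$, where $\deg f$ is the degree of $f$ as a map $\PP^1\to\PP^1$. The analogue of Roth's theorem would say that an irrational algebraic element $\alpha$ of the completion $K_v$ satisfies
\begin{equation}\label{roth}
|\alpha-f|_v\geq C(\alpha,\varepsilon)\,H(f)^{-2-\varepsilon}\qquad\text{for all } f\in K,
\end{equation}
with $C(\alpha,\varepsilon)>0$ for every $\varepsilon>0$. One calls $\alpha$ \emph{badly approximable} if this holds with $\varepsilon=0$. At the infinite place this means that the partial quotients of $\alpha$ have bounded degree.

Mahler \cite{mahler} observed that \eqref{roth} can fail, and Osgood \cite{osgood} showed that it fails already for \emph{radicals}, that is, for $n$th roots of rational functions with $n$ prime to $p$. For $(1+1/t)^{1/n}$ the exponent $n$ of Liouville's inequality cannot be lowered at all (see Example \ref{Osgood}). Radicals belong to the class of series that are fractional linear transforms of one of their Frobenius powers. The approximation exponents in this class were studied by Voloch \cite{voloch} and de Mathan \cite{demathan}, and \cite{lasjaunias} is a survey.

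In the opposite direction, Baum and Sweet \cite{baumsweet1} found a badly approximable cubic over $\FF_2$, and Mills and Robbins \cite{millsrobbins} found badly approximable algebraic series in odd characteristic. This leaves the question whether a radical of degree greater than two can be badly approximable. It is the function field version of the classical question on the partial quotients of numbers such as $\sqrt[n]{2}$. As far as we know, no such radical over a finite field has even been shown to satisfy \eqref{roth}. We answer the question in every characteristic.

\begin{TheoB}
Let $p$ be a prime and let $n>2$ be prime to $p$.
\begin{enumerate}[(a)]
\item Let $n$ be even, let $q$ be any power of $p$, and let $\zeta\in\FF_q$ be a non-square. Then $(t^2-\zeta)^{n/2}(t+1)/(t-1)$ has an $n$th root in $\FF_q((1/t))$ of degree $n$ whose partial quotients all have degree one.
\item Let $n$ be odd. Assume that $n$ has a prime factor $r$ such that the order of $p$ modulo $r$ is divisible by $2\ell$ for some prime $\ell>4p$. Then there are a power $q$ of $p$, a place $v$ of $K=\FF_q(t)$ of degree two, and $\alpha\in K_v$ with $\alpha^n=t$ such that
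\[|\alpha-f|_v\geq H(f)^{-2}\qquad\text{for all }f\in K.\]
For fixed $p$, the assumption on $n$ fails only on a set of density zero.
\end{enumerate}
\end{TheoB}

We do not settle the case of odd $n$ at a place of degree one, and cube roots are not covered at any place.

Part (a) is elementary: the radical lies on a conic without rational points. Complex numbers with bounded partial quotients were obtained from circles in this way by Bosma and Gruenewald \cite{bosma} and Hines \cite{hines}, and \cite{baumsweet2} contains a related criterion in characteristic two. The involution $t\mapsto-t$ is combined with a non-square in a similar manner by Lai and Sprang \cite{laisprang}. This argument breaks down for odd $n$ (Remark \ref{norm}).

For (b) we view a good approximation as a destabilizing line in a parabolic bundle of rank two. The bundle moves in a one-parameter family, and for each choice of weights only finitely many members are unstable. The difficulty is that there are infinitely many weights, so the exceptional parameters might exhaust $\overline{\FF}_p$. We show that they do not, because their degrees have only small prime factors (Proposition \ref{Key}).

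Two of our tools are used by St\"abler \cite[\S\S1--2]{staebler} for ordinary vector bundles. A reducible member of a family certifies that the general member is semistable, and the separatedness of stable bundles (Langton \cite{langton}) certifies that a family is not constant. The self-similarity under Frobenius that we exploit also underlies Teixeira's syzygy gap fractals \cite{teixeira}.

Throughout, $k=\overline{\FF}_p$ and $F$ is the absolute Frobenius. For a one-unit $u$ in a local field of characteristic $p$ and $w\in\mathbb{Z}_p$, the power $u^w$ is defined by the binomial series.

\section{Parabolic bundles of rank two}

In this section we fix a finite field $\FF\subset k$ and a set $S=\{x_1,x_2,x_3,x_4\}$ of four distinct points of $\PP^1(\FF)$. It is convenient to describe the parabolic bundles of \cite{mehtaseshadri} by valuations.

A \emph{parabolic bundle} $\E$ is a two-dimensional $k(t)$-vector space $V$ together with functions $v_x\colon V\to\mathbb{R}\cup\{\infty\}$, one for each $x\in\PP^1(k)$, of the form
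\[v_x(f_1e_1+f_2e_2)=\min(\ord_xf_1+r_1,\ \ord_xf_2+r_2).\]
The basis $e_1,e_2$ and the real numbers $r_1,r_2$ depend on $x$, and we call such a basis \emph{adapted} at $x$. We require that one can take $r_1=r_2=0$ for $x\notin S$, with one and the same basis for almost all $x$. A \emph{morphism} $\E\to\E'$ is a linear map $A$ with $v'_x(As)\geq v_x(s)$ for all $x$ and $s$.

For an adapted basis put $v_x(f\,e_1\wedge e_2)=\ord_xf+r_1+r_2$. Expanding the determinant gives
\begin{equation}\label{hadamard}
v_x(s)+v_x(s')\leq v_x(s\wedge s').
\end{equation}
Applied to two adapted bases, this shows that $v_x$ is well defined on $\bigwedge^2V$.

If equality holds in \eqref{hadamard} for a basis $s,s'$, then this basis is adapted. To see this, apply \eqref{hadamard} to $fs+f's'$ paired with $s'$ and then with $s$. Consequently every $s\neq0$ is part of an adapted basis, since equality holds for $s'=e_1$ or for $s'=e_2$.

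The \emph{degree} of a line $L=k(t)s\subset V$ is $\sum_xv_x(s)$, and $\deg\E=\sum_xv_x(\omega)$ for any nonzero $\omega\in\bigwedge^2V$. We call $\E$ \emph{semistable} if $\deg L\leq\frac12\deg\E$ for all lines $L$, \emph{stable} if all these inequalities are strict, and \emph{unstable} if it is not semistable. Adding a constant $c_i$ to each $v_{x_i}$ does not affect these notions. We call this operation a \emph{shift}.

The pull back $F^*\E$ is the space $V\otimes_{k(t),F}k(t)$ with adapted bases $e_i\otimes1$ and numbers $pr_i$. This is the usual base change of a split norm and does not depend on the adapted bases. It multiplies the degree of $\E$ and the degrees of its lines by $p$. In particular, the pull back of an unstable bundle is unstable. We call $\E$ \emph{strongly semistable} if $F^{e*}\E$ is semistable for all $e\geq0$.

The first lemma is standard. For ordinary bundles, part (i) is \cite[Lemma 1.3]{staebler}.

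\begin{Le}\label{Basic}
\begin{enumerate}[(i)]
\item If $\E$ contains a line of degree $\frac12\deg\E$, then $\E$ is strongly semistable.
\item Let $\E$ be stable and let $\E'$ be semistable of the same degree. Then every nonzero morphism $A\colon\E\to\E'$ is an isomorphism. In particular $\End\E=k$.
\end{enumerate}
\end{Le}

\begin{proof}
By \eqref{hadamard}, two distinct lines satisfy $\deg L+\deg L'\leq\deg\E$. So a bundle as in (i) is semistable. The hypothesis passes to $F^*\E$, which proves (i).

For (ii), suppose first that $A$ has a kernel $L=k(t)e$, and pick $s\notin L$. At each $x$ there is an adapted basis of the form $e,\ s+f_xe$. Hence
\[v_x'(As)\geq v_x(s+f_xe)=v_x(e\wedge s)-v_x(e).\]
The image of $A$ therefore has degree at least $\deg\E-\deg L>\frac12\deg\E'$, which is impossible.

So $A$ is bijective. For a basis adapted at $x$ we have
\[v_x(e_1\wedge e_2)\leq v'_x(Ae_1)+v'_x(Ae_2)\leq v'_x(Ae_1\wedge Ae_2).\]
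Since the degrees agree, equality holds throughout for every $x$. Thus $Ae_1,Ae_2$ is adapted with the same numbers $r_1,r_2$, and $A$ is an isomorphism. Finally, $\End\E$ is a finite-dimensional division algebra over $k$.
\end{proof}

We now introduce the family we shall work with. On $V=k(t)^2$ write $s=(s_1,s_2)$ and $\ord_xs=\min(\ord_xs_1,\ord_xs_2)$. For $y\in k$ consider the linear forms
\[\lambda_1=s_2,\qquad\lambda_2=s_1,\qquad\lambda_3=s_2-s_1,\qquad\lambda_4=s_2-ys_1.\]
Given \emph{weights} $\delta\in\mathbb{R}_{>0}^4$, define $\E(\delta,y)$ by
\[v_{x_i}(s)=\min\bigl(\ord_{x_i}\lambda_i(s),\ \ord_{x_i}s+\delta_i\bigr),\qquad v_x(s)=\ord_xs\quad(x\notin S).\]
At $x_i$ there is an adapted basis of constant vectors with numbers $0$ and $\delta_i$. Hence $\deg\E(\delta,y)=\sum_i\delta_i$ and
\[F^*\E(\delta,y)=\E(p\delta,y^p).\]

An element $\tau\in\Gal(k/\FF)$, acting on coefficients, carries $\E(\delta,y)$ to $\E(\delta,\tau y)$. It preserves morphisms and the degrees of lines.

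Suppose that all $\delta_i<1$. Then the lattices $\{v_x\geq0\}$ form the bundle $\OO^2$, and the vectors with $v_{x_i}>0$ cut out the line $\ker\lambda_i$ in its fiber at $x_i$. An automorphism of $\OO^2$ preserving the first three of these lines is a scalar. So for such $\delta$ the bundles $\E(\delta,y)$ are pairwise non-isomorphic.

\begin{Le}\label{Closed}
Fix weights $\delta$.
\begin{enumerate}[(i)]
\item The set of $y\in k$ for which $\E(\delta,y)$ is unstable is finite or equal to $k$. It equals $k$ as soon as it contains an element of degree greater than $\lceil\delta_4\rceil$ over $\FF$.
\item The set of $y\in k$ for which $\E(\delta,y)$ is not stable is finite or equal to $k$.
\item Let $y_0\in k$. The set of $y\in k$ admitting a nonzero morphism $\E(\delta,y_0)\to\E(\delta,y)$ has at most $3\lceil\delta_4\rceil$ elements or is equal to $k$.
\end{enumerate}
\end{Le}

\begin{proof}
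Every line is spanned by a nowhere vanishing section $s\in H^0(\PP^1,\OO(d))^2$ for some $d\geq0$. Its degree is then $\sum_i\min(\ord_{x_i}\lambda_i(s),\delta_i)-d$. For a nonzero section with zeros, the same expression is a lower bound for the degree.

Hence $\E(\delta,y)$ is unstable if and only if there are integers $d\geq0$ and $0\leq m_i\leq\lceil\delta_i\rceil$ with
\[\sum_i\min(m_i,\delta_i)-d>\tfrac12\sum_i\delta_i\]
for which the linear system
\[\ord_{x_i}\lambda_i(s)\geq m_i\qquad(i=1,\dots,4)\]
has a nonzero solution $s\in H^0(\PP^1,\OO(d))^2$. There are finitely many such systems. Each is defined over $\FF[y]$, and only $m_4$ of its equations involve $y$, with coefficients of degree at most one in $y$. Its solvability is thus the vanishing of a set of minors, which are polynomials in $\FF[y]$ of degree at most $\lceil\delta_4\rceil$. This proves (i). Replacing $>$ by $\geq$ proves (ii).

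A morphism as in (iii) is a $2\times2$ matrix $A$ that is regular outside $S$ and has poles of order at most $\lceil\delta_i\rceil$ at $x_i$. Such matrices form a finite-dimensional space independent of $y$. In this space the morphisms are cut out by the conditions
\[\ord_{x_i}\lambda_i(Ae)\geq v_{x_i}(e),\qquad\ord_{x_i}(Ae)+\delta_i\geq v_{x_i}(e),\]
where $e$ runs through a constant adapted basis of the source at $x_i$. Only the first condition for $i=4$ involves $y$. It amounts to $\lceil\delta_4\rceil$ equations if $v_{x_4}(e)=0$ and to $2\lceil\delta_4\rceil$ equations if $v_{x_4}(e)=\delta_4$. The minors therefore have degree at most $3\lceil\delta_4\rceil$ in $y$.
\end{proof}

The \emph{type} of a parabolic bundle consists of its degree and, for each $x\in S$, the unordered pair $r_1,r_2$ modulo $\mathbb{Z}$. The type of $\E(\delta,y)$ does not depend on $y$. The next lemma is where it matters that $S$ has only four points.

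\begin{Le}\label{Classify}
For every type there are weights $\delta'\in(0,1)^4$ and a shift with the following property. Apart from at most seven isomorphism classes, every stable bundle of this type is isomorphic to this shift of $\E(\delta',y)$ for some $y\in k$.
\end{Le}

\begin{proof}
Write the two classes at $x_i$ as $c_i$ and $c_i+\delta_i'$ with $c_i\in\mathbb{R}$ and $0\leq\delta_i'<1$. Let $\E$ be stable of the given type. The lattices $\{v_{x_i}\geq c_i\}$, together with $\{v_x\geq0\}$ for $x\notin S$, define a vector bundle $E$ on $\PP^1$ with
\[\deg E=\deg\E-\sum_i(2c_i+\delta'_i).\]
If $\delta'_i>0$, then the vectors with $v_{x_i}>c_i$ define a line in the fiber of $E$ at $x_i$. The bundle $E$ and these lines determine $\E$, and $\End\E$ consists of the endomorphisms of $E$ that preserve the lines.

We have $\dim\End E\geq4$, each line imposes at most one linear condition, and $\End\E=k$. So there are at least three lines. When $\delta_i'>0$, replacing $c_i$ by $c_i+\delta'_i$ lowers $\deg E$ by one, and replacing $c_i$ by $c_i\pm1$ changes it by two. We may therefore choose the $c_i$, depending only on the type, so that $\deg E=0$. Since $\dim\End E\leq5$, the bundle $E$ is then $\OO^2$ or $\OO(1)\oplus\OO(-1)$.

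The $\Aut E$-orbit of the tuple of lines has dimension $\dim\End E-1$. If there are only three lines, then $E=\OO^2$ and the orbit is the open one in $(\PP^1)^3$. So the type has at most one stable class, and there is nothing more to prove.

Suppose there are four lines. For $E=\OO(1)\oplus\OO(-1)$ the orbit is open in $(\PP^1)^4$, which gives at most one class. For $E=\OO^2$ at least three of the lines are distinct, and there are six orbits in which two of them coincide. In all other cases we can move the lines to $\ker\lambda_1,\dots,\ker\lambda_4$ for some $y$. Then $\E$ is the shift of $\E(\delta',y)$ by $(c_i)$.
\end{proof}

The following proposition is our main tool. Its hypothesis on $y$ does not involve $\delta$, in contrast with Lemma \ref{Closed}(i).

\begin{Prop}\label{Key}
Let $y\in k$ be an element whose degree over $\FF$ is divisible by a prime $\ell>4p$, and let $\delta\in\mathbb{R}^4_{>0}$. If $\E(\delta,y')$ is semistable for some $y'\in k$, then $\E(\delta,y)$ is semistable.
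\end{Prop}

\begin{proof}
Assume that $\E(\delta,y)$ is unstable. Choose $e$ with $p^{-e}\delta_i<1$ for all $i$, and put
\[\E_j(u)=\E(p^{j-e}\delta,u^{p^j})\qquad(0\leq j\leq e,\ u\in k).\]
Then $F^*\E_j(u)=\E_{j+1}(u)$. By hypothesis and Lemma \ref{Closed}(i), $\E_e(u)$ is semistable for all but finitely many $u$. Since instability is preserved by pull back,
\begin{equation}\label{generic}
\E_0(u),\dots,\E_e(u)\text{ are semistable for all but finitely many }u\in k.
\end{equation}

Let $u_0$ be the $p^e$th root of $y$. It has the same degree over $\FF$ as $y$. So we can choose $\tau\in\Gal(k/\FF)$ such that the orbit $\Gamma$ of $u_0$ under $\tau$ has exactly $\ell$ elements.

By \eqref{generic} and Lemma \ref{Closed}(i), $\E_0(u_0)$ is semistable. Let $h$ be the least index for which $\E_h(u_0)$ is unstable, so that $1\leq h\leq e$. By Lemma \ref{Basic}(i) and conjugation, $\E_j(u)$ is stable for all $j<h$ and $u\in\Gamma$.

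For each $j$, the partition of $\Gamma$ by the isomorphism class of $\E_j(u)$ is $\tau$-invariant. As $\ell$ is prime, the $\ell$ bundles $\E_j(u)$, $u\in\Gamma$, are either all isomorphic or pairwise non-isomorphic. For $j=0$ they are pairwise non-isomorphic, because the weights are less than one. From now on let $j$ be the largest index less than $h$ for which they are pairwise non-isomorphic.

Apply Lemma \ref{Classify} to the type of the bundles $\E_j(u)$. Since $\ell>7$, for some $u\in\Gamma$ the bundle $\E_j(u)$ is isomorphic to the shift of some $\E(\delta',y_1)$. By conjugation, the $\ell$ bundles are the shifts of $\E(\delta',\tau^iy_1)$ for $0\leq i<\ell$. In particular the elements $\tau^iy_1$ are distinct.

\emph{Claim:} $F^{(h-j)*}\E(\delta',z)$ is unstable for every $z\in k$.

Put $\mathcal{G}=\E(p\delta',y_1^p)$ and note that $\lceil p\delta'_4\rceil\leq p$. If $j+1=h$, then $\mathcal{G}$ is unstable. The degree of $y_1^p$ is at least $\ell>p$, so the claim follows from Lemma \ref{Closed}(i).

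If $j+1<h$, then $\mathcal{G}$ is stable and $F^{(h-j-1)*}\mathcal{G}$ is unstable. By the choice of $j$, the bundle $\mathcal{G}$ is isomorphic to $\E(p\delta',\tau^iy_1^p)$ for all $i$. As $\ell>3p$, Lemma \ref{Closed}(iii) gives a nonzero morphism $\mathcal{G}\to\E(p\delta',z^p)$ for every $z\in k$. By Lemma \ref{Basic}(ii) the target is unstable or isomorphic to $\mathcal{G}$. In either case its $(h-j-1)$st pull back is unstable. This proves the claim.

By Lemma \ref{Closed}(ii) and \eqref{generic}, for all but finitely many $u$ the bundle $\E_j(u)$ is stable and $F^{(h-j)*}\E_j(u)=\E_h(u)$ is semistable. By the claim, each such $\E_j(u)$ lies in one of the seven exceptional classes of Lemma \ref{Classify}. So there is a stable $\E_j(u_1)$ that is isomorphic to $\E_j(u)$ for infinitely many $u$.

By Lemma \ref{Closed}(iii), $\E_j(u_1)$ has a nonzero morphism to every $\E_j(u)$. By Lemma \ref{Basic}(ii) it is then isomorphic to $\E_j(u)$ for all $u\in\Gamma$. This contradicts the choice of $j$.
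\end{proof}

\section{Radicals of even degree}

In this section $q$ is odd and $|\cdot|$ is the absolute value on $\FF_q((1/t))$ with $|t|=q$. The section is independent of the previous one.

\begin{Theo}\label{Even}
Let $n$ be even and prime to $q$, and let $\zeta\in\FF_q$ be a non-square. Put
\[\alpha=t\Bigl(1-\frac{\zeta}{t^2}\Bigr)^{1/2}\Bigl(\frac{t+1}{t-1}\Bigr)^{1/n}\in\FF_q((1/t)).\]
Then $\alpha^n=(t^2-\zeta)^{n/2}(t+1)/(t-1)$, the degree of $\alpha$ over $\FF_q(t)$ is $n$, and
\[|Q|\,|Q\alpha-P|\geq q^{-1}\qquad\text{for all }P,Q\in\FF_q[t],\ Q\neq0.\]
All partial quotients of $\alpha$ have degree one.
\end{Theo}

\begin{proof}
The formula for $\alpha^n$ is immediate. This function has a simple zero at $t=-1$, so $\alpha$ has degree $n$ by Eisenstein's criterion.

Denote by a bar the isometric involution of $\FF_q((1/t))$ given by $t\mapsto-t$. It changes the sign of the first factor of $\alpha$, fixes the second and inverts the third. Hence $\alpha\bar\alpha=-(t^2-\zeta)$.

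The polynomial $t^2-\zeta$ is irreducible and fixed by the involution. It therefore divides $R\bar R$ to an even order for every nonzero polynomial $R$. It follows that the polynomial
\[D=P\bar P+(t^2-\zeta)Q\bar Q\]
is nonzero, so $|D|\geq1$.

Put $\eta=P-Q\alpha$. We may assume $|\eta|<1$. Then
\[D=\eta\,\overline{Q\alpha}+\bar\eta\,Q\alpha+\eta\bar\eta,\]
and so $1\leq|D|\leq|\eta|\,|Q|\,|\alpha|=q\,|\eta|\,|Q|$. This is the asserted inequality.

Write $\alpha=[a_0;a_1,a_2,\dots]$ with convergents $P_i/Q_i$. Then $|a_0|=|\alpha|=q$ and $|Q_i|\,|Q_i\alpha-P_i|=|a_{i+1}|^{-1}$. So every $a_i$ is linear.
\end{proof}

\begin{Ko}
The polynomial $(t^2-\zeta)^{n/2}(t+1)(t-1)^{n-1}$ has an $n$th root of degree $n$ in $\FF_q((1/t))$ whose partial quotients have degree at most two.
\end{Ko}

\begin{proof}
The root is $(t-1)\alpha$. Apply Theorem \ref{Even} with $(t-1)Q$ in place of $Q$.
\end{proof}

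\begin{Bem}\label{norm}
The proof of Theorem \ref{Even} uses that $\alpha\bar\alpha$ lies in $\FF_q(t^2)$ and is not a norm from $\FF_q(t)$. No radical of odd degree has this property. If $\alpha^n=u$ with $n$ odd and $\alpha\bar\alpha=c\in\FF_q(t^2)$, then $c$ is the norm of $u/c^{(n-1)/2}$.
\end{Bem}

\section{Radicals of odd degree in every characteristic}

In this section $p$ is arbitrary. We first translate Proposition \ref{Key} into a statement on approximation at two points.

\begin{Le}\label{TwoPoint}
Let $\FF\subset k$ be a finite field, let $a,b\in\FF^\times$ be distinct, and let $w\in\mathbb{Z}_p$. Let $\gamma\in k$ be an element whose degree over $\FF$ is divisible by a prime $\ell>4p$. Suppose that $f\in k(t)$ and $m\geq1$ satisfy
\[f\equiv(t/a)^w\bmod(t-a)^m,\qquad f\equiv\gamma\,(t/b)^w\bmod(t-b)^m.\]
Then $m\leq\deg f$.
\end{Le}

\begin{proof}
Choose $e$ with $p^e\geq m$. By the Chinese remainder theorem there is an integer $N>0$ that is divisible by $|\FF^\times|$ and satisfies $N+w\in p^e\mathbb{Z}_p$. Then $a^N=1$, and $t^N(t/a)^w=(t/a)^{N+w}$ is the $p^e$th power of a one-unit. The same holds at $b$. Hence
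\[t^Nf\equiv1\bmod(t-a)^m,\qquad t^Nf\equiv\gamma\bmod(t-b)^m.\]

Take $(x_1,x_2,x_3,x_4)=(0,\infty,a,b)$ and $\delta=(N,N,m,m)$. The bundles $\E(\delta,y)$ have degree $2(N+m)$. For $y=0$ the vector $(1,0)$ is killed by $\lambda_1$ and $\lambda_4$, so it spans a line of degree $N+m$. By Lemma \ref{Basic}(i), $\E(\delta,0)$ is semistable. By Proposition \ref{Key}, so is $\E(\delta,\gamma)$.

In $\E(\delta,\gamma)$ the vector $s=(1,t^Nf)$ satisfies
\[v_a(s)=v_b(s)=m,\qquad v_0(s)=N+\min(0,\ord_0f),\]
and $v_x(s)=\min(0,\ord_xf)$ for all other $x$, including $x=\infty$. As $f$ has no pole at $a$ or $b$, the line spanned by $s$ has degree $N+2m-\deg f$. Semistability bounds this by $N+m$.
\end{proof}

\begin{Theo}\label{Odd}
Let $n$ be odd and prime to $p$. Assume that $n$ has a prime factor $r$ such that the order of $p$ modulo $r$ is divisible by $2\ell$ for a prime $\ell>4p$. Then there are a power $q$ of $p$, a place $v$ of $K=\FF_q(t)$ of degree two, and $\alpha\in K_v$ with $\alpha^n=t$ such that
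\[\ord_v(\alpha-f)\leq\deg f\qquad\text{for all }f\in K.\]
Equivalently, $|\alpha-f|_v\geq H(f)^{-2}$ for all $f\in K$.
\end{Theo}

\begin{proof}
Write the order of $p$ modulo $r$ as $2^{s+1}d$ with $d$ odd, so that $\ell$ divides $d$. Put
\[q_0=p^{2^s},\qquad\FF=\FF_{q_0^2},\qquad q=q_0^{dn}.\]
We have $q_0^d\equiv-1\pmod r$, and $n$ is odd, so $r$ divides $q+1$. Choose $a\in\FF\setminus\FF_{q_0}$ and put $b=a^{q_0}$. Since $dn$ is odd, $a^q=b$. Thus $(t-a)(t-b)$ is irreducible over $\FF_q$. It defines a place $v$ of degree two with $K_v=\FF_{q^2}((t-a))$.

We claim that $b/a$ is an $n$th power in the cyclic group $\mu_{q+1}\subset\FF_{q^2}^\times$. The order of $b/a$ divides $q_0+1$. So it suffices to consider the $\pi$-primary component of $b/a$ for primes $\pi$ dividing both $n$ and $q_0+1$. Such a prime is odd, so
\[\ord_\pi(q+1)=\ord_\pi(q_0+1)+\ord_\pi(dn).\]
This proves the claim. Let $\gamma_1\in\mu_{q+1}$ be an $n$th root of $b/a$.

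A primitive $r$th root of unity $\xi$ lies in $\mu_{q+1}$ and has degree $d$ over $\FF$. Hence at least one of $\gamma_1$ and $\xi\gamma_1$ has degree over $\FF$ divisible by $\ell$. Call it $\gamma$. We still have $\gamma^n=b/a$ and $\gamma\in\mu_{q+1}$.

Write $\gamma=A^{q-1}$ with $A\in\FF_{q^2}^\times$. The element $c=A^n/a$ satisfies $c^{q-1}=\gamma^na/b=1$, so $c\in\FF_q^\times$. Put
\[\alpha=A\,(t/a)^{1/n}\in K_v,\qquad\text{so that }\alpha^n=ct.\]

Let $f\in K$ and suppose that $m=\ord_v(\alpha-f)$ is positive. It is finite because $\alpha\notin K$. We have
\[f\equiv A\,(t/a)^{1/n}\bmod(t-a)^m.\]
Raising all coefficients to the $q$th power fixes $f$ and yields
\[f\equiv A^q(t/b)^{1/n}\bmod(t-b)^m.\]
Lemma \ref{TwoPoint}, applied to $f/A$ with $w=1/n$, gives $m\leq\deg f$. Finally, take $ct$ as the new variable. This changes neither $\deg f$ nor $\deg v$.
\end{proof}

\begin{Ko}
For fixed $p$, the conclusion of Theorem \ref{Odd} holds for all odd $n$ prime to $p$ outside a set of density zero.
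\end{Ko}

\begin{proof}
Fix a prime $\ell>4p$. Since $p$ is unramified in $\mathbb{Q}(\mu_\ell)$, adjoining a $2\ell$th root of $p$ to this field gives a cyclic extension of degree $2\ell$. By Chebotarev's theorem there is a set of primes $r\equiv1\pmod\ell$ of positive density modulo which $p$ is neither a square nor an $\ell$th power. For these $r$ the order of $p$ is divisible by $2\ell$. The sum of their reciprocals diverges, so the integers divisible by none of them have density zero.
\end{proof}

\begin{Bsp}
We have $2^{11}+1=3\cdot683$, and $2$ has order $22$ modulo the prime $683$. So in characteristic two Theorem \ref{Odd} applies to every odd multiple of $683$.
\end{Bsp}

\section{Dependence on the parameter}

In this last section we restate Proposition \ref{Key} as a specialization result. We then show that the choice of the place in Theorem \ref{Odd} matters.

\begin{Prop}
Keep the notation of Section 1, and suppose that one member of the family $\E(\delta,y)$, $y\in k$, is strongly semistable. Then so is every member for which the degree of $y$ over $\FF$ has a prime factor greater than $4p$.
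\end{Prop}

\begin{proof}
For each $e\geq0$ apply Proposition \ref{Key} to $p^e\delta$ and $y^{p^e}$.
\end{proof}

No such conclusion holds for arbitrary families of bundles. Brenner and Monsky \cite{brennermonsky} work with a family of bundles on plane quartics whose generic fiber is strongly semistable, although the fibers over algebraic values of the parameter are not.

At a place of degree one, the radical of Theorem \ref{Odd} is as well approximable as Liouville's inequality allows. This is the example of Osgood \cite{osgood}.

\begin{Bsp}\label{Osgood}
Let $n>2$ be prime to $p$, and let $\alpha=t^{1/n}\in\FF_q((t-1))$. For a power $Q$ of $p$ with $Q\equiv1\pmod n$ put $f=t^{(1-Q)/n}$. Then $\alpha/f=\alpha^Q$, so
\[\ord_{t-1}(\alpha-f)=Q=n\deg f+1.\]
Thus $|\alpha-f|_v<H(f)^{-n}$ for infinitely many $f$, where $v$ is the place $t=1$.
\end{Bsp}

Roth's inequality can also fail at a place of degree two. In the next example the constant $\gamma$ from the proof of Theorem \ref{Odd} equals $-1$. So the hypothesis on the degree of $\gamma$ cannot simply be dropped.

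\begin{Bsp}
Let $q$ be odd, let $\zeta\in\FF_q$ be a non-square, and let $v$ be the place $t^2=\zeta$. Let $n=2j+1\geq3$ be prime to $p$. The element $u=t^2/\zeta$ is a one-unit at $v$, and $\alpha=t\,u^{-j/n}$ satisfies $\alpha^n=\zeta^jt$.

For a power $Q$ of $p$ with $Q\equiv1\pmod n$ put $f=t\,u^{j(Q-1)/n}$. Then $\alpha/f=(u^{-j/n})^Q$, whence
\[\ord_v(\alpha-f)\geq Q,\qquad\deg f=1+\frac{n-1}{n}(Q-1).\]
Therefore \eqref{roth} fails for every $\varepsilon<2/(n-1)$.
\end{Bsp}

\end{document}
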